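\documentclass[11pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\renewcommand{\d}{\partial}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lsp}{LSP}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{def1}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

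\title{Nearly degenerate Balian-Bloch invariants via plane waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaloshin, Koval and Vig found the leading behavior of every Balian-Bloch wave invariant of a periodic billiard orbit in a strictly convex planar domain as the orbit degenerates. We give a short proof of their theorem for Dirichlet, Neumann and Robin boundary conditions. Rellich's identity writes the wave trace exactly as an integral over the boundary. A finite sum of superposed plane waves then turns the contribution of an orbit into one oscillatory integral, whose phase is the length functional. This replaces layer potentials, the exterior problem and the multiple reflection expansion. We also correct three factors in the constant as originally stated.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded convex domain with smooth boundary of positive curvature, and let $u_n$ be a real orthonormal basis of solutions to
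\begin{equation}
\begin{cases}
-\Delta u_n=\lambda_n^2u_n & \text{in }\Omega,\\
Bu_n=0 & \text{on }\d\Omega.
\end{cases}
\end{equation}
Either $Bu=u|_{\d\Omega}$ (Dirichlet), in which case we put $\varsigma=-1$, or $Bu=\d_\nu u+Ku$ with $K$ real and smooth (Robin, including Neumann), in which case $\varsigma=+1$. The wave trace is the distribution $w(t)=\sum_n\cos t\lambda_n$. Suppose that $L$ is an isolated point of the length spectrum $\lsp(\Omega)$, and that the periodic orbits of length $L$ are nondegenerate and finite in number. If $\wh\rho\in C_c^\infty(0,\infty)$ equals $1$ near $L$ and its support meets $\overline{\lsp(\Omega)}$ only at $L$, then as $k\to+\infty$,
\begin{equation}\label{rrt}
\int_0^\infty\wh\rho(t)w(t)e^{ikt}\,dt\sim\sum_{\gamma:\,L_\gamma=L}\mathcal D_\gamma(k)\sum_{j=0}^\infty B_{\gamma,j}k^{-j},
\qquad
\mathcal D_\gamma(k)=\frac{e^{ikL_\gamma}e^{\frac{i\pi}{4}\sgn\d^2\LL(S_\gamma)}}{\sqrt{|\det\d^2\LL(S_\gamma)|}}.
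\end{equation}
Here $\LL$ is the length functional in arclength coordinates. Orbits are marked by an orientation and a first reflection point, so that they correspond to the critical points $S_\gamma$ of $\LL$. The factor $\mathcal D_\gamma$ is the symplectic prefactor, and the $B_{\gamma,j}$ are the Balian-Bloch wave invariants. They are attached to each nondegenerate orbit by microlocalization (Definition \ref{Bdef} and Remark \ref{unique}). We prove \eqref{rrt} together with the following theorem of Kaloshin, Koval and Vig \cite{KKV}.

\begin{theo}\label{main}
Let $\Omega_\eps$, $0\le\eps\le\eps_0$, be a smooth family of such domains, in all of which the same polygon $\gamma$ is a periodic orbit with $q\ge2$ reflections. Let $H_\eps$ be the Hessian of $\LL$ at $\gamma$ in $\Omega_\eps$. Suppose that $H_0$ has rank $q-1$, that $H_\eps$ is invertible for $\eps>0$, and that $|\det H_\eps|\sim c_\gamma\eps$ with $c_\gamma>0$. Then for every $j\ge0$,
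\begin{equation}\label{formula}
B_{\gamma,j}=\frac{\varsigma^qe^{-\frac{i\pi q}{4}}}{2q}\,L_\gamma\,\big(\d_h^3\LL\big)^{2j}\,(c_\gamma\eps)^{-3j}\,(\pm i)^j\,w_j\prod_{\ell=1}^q\frac{\cos\theta_\ell}{\sqrt{r_\ell}}+\mathcal R_j,
\end{equation}
where
\begin{itemize}
\item $L_\gamma$ is the length of $\gamma$, the $r_\ell$ are the lengths of its links, and the $\theta_\ell$ are the angles between the links and the interior normals.
\item $h\in\ker H_0$ is a vector such that $hh^T$ is, up to sign, the adjugate of $H_0$, and
\[
\d_h^3\LL=\sum_{i_1,i_2,i_3=1}^qh_{i_1}h_{i_2}h_{i_3}\,\d^3_{i_1i_2i_3}\LL(S_\gamma).
\]
This derivative is taken in $\Omega_\eps$, and differs by $O(\eps)$ from its value in $\Omega_0$.
\item $\pm$ is the sign of the eigenvalue of $H_\eps$ which tends to zero.
\item $w_j$ is the following sum over $3$-regular graphs on $2j$ vertices, with loops, multiple edges and several components allowed:
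\[
w_j=\sum_{\mathcal G}\frac1{|\Aut\mathcal G|}=\frac{(6j)!}{288^j\,(2j)!\,(3j)!}.
\]
\item The remainder has these properties:
\begin{itemize}
\item $\eps^{3j-1}\mathcal R_j$ is smooth down to $\eps=0$, jointly in $\eps$ and any further smooth parameters of the family. In particular, $\mathcal R_j=O(\eps^{-3j+1})$.
\item Apart from $\gamma$, $\eps$, $h$ and $c_\gamma$, it depends only on the curvature of $\d\Omega_\eps$ and its first $2j$ derivatives at the reflection points (and on the jet of $K$ there in the Robin case).
\item $\mathcal R_0=0$.
\end{itemize}
\end{itemize}
\end{theo}

The constant in \eqref{formula} differs in three places from the one printed in the arXiv version of \cite[Theorem 1.1]{KKV}, which needs correcting.
\begin{enumerate}
\item The product there has $r_\ell$ in place of $\sqrt{r_\ell}$. The square root is present in the amplitude of \cite[Section 4]{KKV}, and it is forced by scaling. Dilating $\Omega$ by $c$ and replacing $k$ by $k/c$ multiplies the left side of \eqref{rrt} by $c$ and $\mathcal D_\gamma$ by $c^{q/2}$, so it must multiply $B_{\gamma,0}$ by $c^{1-q/2}$.
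\item The graph sum is printed there in the denominator. The Feynman rules of \cite[Section 6]{KKV} also place it in the numerator.
\item The sign $\varsigma^q$ is absent there. It matters only for the Dirichlet condition with $q$ odd.
\end{enumerate}

The proof rests on three classical tools: stationary phase, well-posedness of the mixed problem for the wave equation, and propagation of singularities. The last serves only to discard directions which are not periodic, as it does in the Poisson relation. No trace formula or parametrix is quoted.

\section{Background}

The Poisson relation for convex domains is due to Andersson and Melrose \cite{AM}, and the trace formula for nondegenerate orbits to Guillemin and Melrose \cite{GM}; see also \cite{PS}. To compute higher coefficients, Zelditch \cite{Zel04,Zel09} made rigorous the multiple reflection expansion of Balian and Bloch \cite{BB}. That method joins the interior problem to an exterior one, expands a boundary operator in a Neumann series which need not converge, estimates the tail, and regularizes each term along the diagonals. The proof in \cite{KKV}, the only earlier one known to us, builds on all of these steps and then sums Feynman amplitudes. Koval and Vig \cite{KV} have used the theorem to produce cancellations in the wave trace. For bouncing ball orbits, Hezari and Zelditch \cite{HZ10} simplified the remainder estimates with a monodromy operator built from layer potentials, and obtained the same bound on the number of boundary derivatives as above.

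The ingredients of our argument have their own history. Rellich's identity \cite{Rel} was used to pass between spectral sums and boundary values of eigenfunctions by B\"acker, F\"urstberger, Schubert and Steiner \cite{BFSS}, and by Eswarathasan, Polterovich and Toth \cite{EPT}. The latter paper, which expands a weighted boundary wave trace near families of periodic orbits, is the closest precedent for Sections \ref{reduction} and \ref{localization}. A variational analogue appears in \cite{HZ12}. Building a parametrix one reflection at a time goes back to Chazarain \cite{Cha}, and the leading term of our reflection step is Kirchhoff's approximation, familiar from Bogomolny's transfer operator \cite{Bog}. Our contribution is to combine the boundary reduction with waves that solve the equation exactly in the whole plane. There are then no singular kernels, transport equations or caustics, and the phase $\LL$ appears directly.

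The idea behind Sections \ref{PT} and \ref{SP}, that the inverse Hessian has a pole of rank one and that one should count inverse Hessians, is taken from \cite{KKV}. The resulting numbers $w_j$ are, up to normalization, the coefficients in the expansion of the Airy function, whose role near a bifurcation of orbits is well known in physics \cite{OH,SS}.

\section{Billiards}

\subsection{Parametrization and Notation}
Let $x(s)$ parametrize $\d\Omega$ counterclockwise by arclength, with outward unit normal $\nu$ and curvature $\ka$. Put
\[
p(s)=x(s)\cdot\nu(s),\qquad r(s,s')=|x(s)-x(s')|.
\]
By the Frenet equations, the derivatives of $x$ of order at most $N+2$ are polynomials in $x,x',\ka,\dots,\ka^{(N)}$.

We write unit vectors as $\omega=(\cos\alpha,\sin\alpha)$. If $\omega$ points strictly into $\Omega$ at $x(s)$, then it is determined by its tangential component $\omega\cdot x'(s)$. By convexity, the whole line $x(s)+\R\omega$ meets $\d\Omega$ in exactly one other point $x(s')$. The billiard map is $\beta(s,\omega)=(s',\omega')$, where $\omega'$ is the reflection of $\omega$ at $x(s')$. We have
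\begin{equation}\label{gen}
\d_sr=-\omega\cdot x'(s),\qquad \d_{s'}r=\omega\cdot x'(s')=\omega'\cdot x'(s').
\end{equation}

\subsection{Lengths of Orbits}
\begin{def1}
The length functional is $\LL(S)=\sum_{\ell=1}^qr(s_\ell,s_{\ell+1})$, where $S=(s_1,\dots,s_q)$ and indices are taken modulo $q$. A marked periodic orbit $\gamma$ is a critical point $S_\gamma$ of $\LL$ whose consecutive entries are distinct. It is nondegenerate if $\det\d^2\LL(S_\gamma)\ne0$. Its relabelings are its images under the $2q$ substitutions $\ell\mapsto c\pm\ell$.
\end{def1}

Let $x_\ell$ be the reflection points of $\gamma$, let $\nu_\ell$ and $p_\ell$ be the values of $\nu$ and $p$ there, and write $x_{\ell+1}-x_\ell=r_\ell\omega_\ell$. Since $\omega_{\ell-1}-\omega_\ell=2\cos\theta_\ell\,\nu_\ell$, summation by parts gives
\begin{equation}\label{length}
L_\gamma=\sum_{\ell=1}^q\omega_\ell\cdot(x_{\ell+1}-x_\ell)=2\sum_{\ell=1}^qp_\ell\cos\theta_\ell.
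\end{equation}

Inscribed polygons of maximal length are periodic orbits, and their iterates show that every multiple of the perimeter is an accumulation point of $\lsp(\Omega)$. Hence no closed trajectory gliding along $\d\Omega$ has its length in $\supp\wh\rho$.

\section{Balian-Bloch Invariants}

In this section the domain is fixed. The goal is Proposition \ref{trace}, which expresses the contribution of each orbit as a single oscillatory integral.

\subsection{Symbols}
A symbol is a function $a(z,\lambda)$, supported in a fixed compact set of $z$, with an expansion $a\sim\sum_{m\ge0}a_m(z)\lambda^{d-m}$ in $C^\infty$ as $\lambda\to+\infty$. We write $a\approx b$ when the leading terms agree.

We recall stationary phase \cite[Theorems 7.7.1, 7.7.5, 7.7.6]{Hor}. Let $\Phi$ be real and $u\in C_c^\infty(\R^n)$. If $\Phi$ has no critical point on $\supp u$, then $\int e^{i\lambda\Phi}u=O(\lambda^{-\infty})$. If it has just one, $z_0$, with invertible Hessian $H$, then
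\begin{gather}
\int e^{i\lambda\Phi}u\,dz\sim\Big(\frac{2\pi}{\lambda}\Big)^{n/2}\frac{e^{i\lambda\Phi(z_0)}e^{\frac{i\pi}4\sgn H}}{\sqrt{|\det H|}}\sum_{j=0}^\infty\lambda^{-j}P_ju,\label{sp}\\
P_ju=\sum_{\mu=0}^{2j}\frac{1}{\mu!\,(j+\mu)!}\Big(\frac i2\langle H^{-1}\d,\d\rangle\Big)^{j+\mu}\big((ig)^\mu u\big)(z_0),\label{Pj}
\end{gather}
where $g$ is $\Phi$ minus its quadratic Taylor polynomial at $z_0$. After division by $e^{i\lambda\Phi(z_0)}$, the expansion holds in $C^\infty$ with respect to smooth parameters. Each factor $g$ in \eqref{Pj} must absorb at least three of the $2j+2\mu$ derivatives. Therefore
\begin{equation}\label{count}
P_ju\ \text{ involves at most $2j$ derivatives of $u$ and $2j+2$ derivatives of $\Phi$.}
\end{equation}

Every integral below is attached to an orbit $\gamma$. Its variables are arclength coordinates and possibly an angle $\alpha$ or a tangential velocity $\sigma$, and $\gamma$ singles out a base value for each of them.

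\begin{def1}
A function has \emph{boundary order} $N$ if, near the base point, it is a smooth expression, the same for all domains, in $\alpha$, $\sigma$ and the derivatives of $x$ and $K$ of order at most $N$ at the arclength variables. A symbol is \emph{local} if each $a_m$ has boundary order $2m+2$.
\end{def1}

All our phases are sums of terms $r(s,s')$, $\pm\omega\cdot x(s)$ and $\pm\sigma s$. At their critical points, arclength variables are set equal to one another, and $\alpha$ or $\sigma$ is set equal to a function of boundary order $1$. By \eqref{count}, if $u$ has boundary order $2m+2$ then $P_ju$ has boundary order $2(m+j)+2$. Thus \emph{stationary phase takes local symbols to local symbols}. Products of local symbols are local as well.

\subsection{Reduction to the boundary}\label{reduction}
Let $B'u=-\d_\nu u$ in the Dirichlet case and $B'u=u|_{\d\Omega}$ in the Robin case, so that Green's formula reads
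\[
\int_\Omega(v\Delta u-u\Delta v)=\int_{\d\Omega}(B'v\,Bu-Bv\,B'u).
\]
Put $\psi_n=B'u_n$ and
\[
E(t,s,y)=\sum_n\frac{\sin t\lambda_n}{\lambda_n}\,\psi_n(s)\psi_n(y).
\]
For boundary data $f$ compactly supported in time, the \emph{forward solution} is the solution of $(\d_t^2-\Delta)u=0$, $Bu=f$ which vanishes for $t\ll0$. By Green's formula, its coefficients $c_n=\int_\Omega uu_n$ satisfy $c_n''+\lambda_n^2c_n=\int_{\d\Omega}f\psi_n$. Hence, at times later than the support of $f$,
\begin{equation}\label{response}
B'u(t,s)=\mathcal Ef(t,s):=\iint E(t-t',s,y)f(t',y)\,dy\,dt'.
\end{equation}
For smooth $f$ the $c_n$ decay rapidly at such times, which justifies the summation. The general case follows by mollifying in $t$.

\begin{lemm}\label{rellich}
Let $Q=p$ in the Dirichlet case and $Q=-p\,\d_t^2+\d_sp\,\d_s+pK^2+(K\,x\cdot x')'$ in the Robin case. Then
\[
-2w'(t)=\int_{\d\Omega}(QE)(t,s,s)\,ds.
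\]
\end{lemm}

\begin{proof}
If $-\Delta u=\lambda^2u$, then the vector field $2(x\cdot\nabla u)\nabla u+(\lambda^2u^2-|\nabla u|^2)x$ has divergence $2\lambda^2u^2$. For $u=u_n$ this gives Rellich's identity
\[
2\lambda_n^2=\int_{\d\Omega}\Big(p\,(\d_\nu u)^2+2(x\cdot x')\,\d_su\,\d_\nu u-p\,(\d_su)^2+\lambda_n^2\,p\,u^2\Big)ds.
\]
After inserting the boundary condition and integrating by parts, the right side is $\int\psi_nQ\psi_n\,ds$, with $-\d_t^2$ replaced by $\lambda_n^2$. Multiply by $\lambda_n^{-1}\sin t\lambda_n$ and sum over $n$.
\end{proof}

\subsection{Localization}\label{localization}
Write $\equiv$ for equality modulo smooth functions. For a function $G$ of $\lambda$ and other variables, put
\[
G^\vee(t)=\frac1{2\pi}\int_1^\infty e^{-i\lambda t}G(\lambda)\,d\lambda.
\]
If $G=O(\lambda^{-\infty})$ with all derivatives, then $G^\vee\equiv0$. If $G$ is an integral of $e^{i\lambda\Phi}$ times a symbol, then integration by parts in $\lambda$ shows that $G^\vee$ is smooth wherever $t$ stays away from the values of $\Phi$.

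A covector $(t,\tau;s,\xi)$ on $\R\times\d\Omega$ with $|\xi|\le|\tau|$ represents the billiard trajectory which is at $x(s)$ at time $t$ with tangential velocity $-\xi/\tau$. This trajectory glides along the boundary if $|\xi|=|\tau|$.

\begin{theo}[\cite{AM}, \cite{MS}]\label{POS}
Let $u$ be the forward solution with data $f\in\mathcal E'(\R\times\d\Omega)$. Every point of $\WF(B'u)\setminus\WF(f)$ has $|\xi|\le|\tau|$, and its trajectory passes at an earlier time through a point of $\WF(f)$ with the same $\tau$.
\end{theo}

To restate this for $E$, let $X_1,X_2$ be compactly supported pseudodifferential operators on $\R\times\d\Omega$, with $X_1$ supported at later times than $X_2$. If no trajectory joins their microsupports, then $X_1\mathcal EX_2$ maps distributions to smooth functions, so its kernel is smooth. This holds for every such $X_2$ if $X_1$ is microsupported near $\tau=0$. As $E$ is symmetric in $s$ and $y$, it follows that $\tau\ne0$ on $\WF(E)$ over $t>0$, and then that
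\begin{equation}\label{WF}
\begin{gathered}
(t,\tau;s,\xi;y,-\eta)\in\WF(E),\ t>0,\quad\text{implies that}\\
\text{a trajectory joins $(0,\tau;y,\eta)$ to $(t,\tau;s,\xi)$.}
\end{gathered}
\end{equation}

Fix $\delta>0$ such that every link of every orbit of length $L$ is longer than $3\delta$. Let $\gamma$ be one of these orbits, starting at $x_0=x(s_\gamma)$ with tangential velocity $\sigma_\gamma$. Choose a cutoff $\chi(s,y,\sigma)$ of small support which equals $1$ near $(s_\gamma,s_\gamma,\sigma_\gamma)$, and $\zeta\in C_c^\infty(-\delta,\delta)$ which equals $1$ near $0$. Define
\begin{equation}\label{F}
F_\gamma(s,y,\lambda)=\frac\lambda{2\pi}\int e^{i\lambda\sigma(s-y)}\chi(s,y,\sigma)\,d\sigma,\qquad f_\gamma=\zeta(t)F_\gamma^\vee\equiv F_\gamma^\vee.
\end{equation}
Then $f_\gamma(t-t',s,y)$ is the kernel of a pseudodifferential operator $X_\gamma$, which is microlocally the identity near $s=s_\gamma$, $-\xi/\tau=\sigma_\gamma$, $\tau<0$. Its complex conjugate does the same for $\tau>0$. Let $E_\gamma(\cdot,\cdot,y)=\mathcal Ef_\gamma(\cdot,\cdot,y)$.

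\begin{lemm}\label{local}
The trace $w$ is smooth near $\supp\wh\rho$ except at $L$. Near $t=L$,
\[
-2w'(t)\equiv2\Re\sum_{\gamma:\,L_\gamma=L}\ \int_{\d\Omega}(QE_\gamma)(t,s,s)\,ds.
\]
\end{lemm}

\begin{proof}
By the rules for restricting and integrating wave front sets \cite[Section 8.2]{Hor}, the integral in Lemma \ref{rellich} can be singular at $t>0$ only if $\WF(E)$ contains a point $(t,\tau;s,\xi;s,-\xi)$. By \eqref{WF}, this point gives a closed trajectory of length $t$, which proves the first claim. For the second, apply the same argument to $E-2\Re\sum E_\gamma$. This is the kernel of $\mathcal E\big(1-\sum(X_\gamma+\overline{X_\gamma})\big)$. Distinct marked orbits of length $L$ have distinct initial conditions, so the second factor vanishes microlocally at all of them.
\end{proof}

\subsection{Plane Waves}
Fix $\gamma$. For $0\le\ell\le q+1$, choose short open arcs $\Gamma_\ell\ni x_\ell$ of the boundary and short open arcs of directions $\omega_\ell\in U_\ell'\Subset U_\ell$. We require that $\overline{U_\ell}$ point strictly inward along $\overline{\Gamma_\ell}$ and that, for $\ell\le q$,
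\begin{equation}\label{nested}
\overline{\Gamma_\ell}\cap\overline{\Gamma_{\ell+1}}=\emptyset,\qquad\beta(\Gamma_\ell\times U_\ell)\subset\Gamma_{\ell+1}\times U'_{\ell+1}.
\end{equation}
Choosing the arcs in order of decreasing $\ell$ achieves this, with all of them as short as we like. Take $\chi_\ell\in C_c^\infty(U_\ell)$ equal to $1$ on $U_\ell'$. For $\psi\in C_c^\infty(\Gamma_\ell)$, the superposition of plane waves
\[
\WW_\ell\psi(x)=\frac\lambda{2\pi}\iint e^{i\lambda\omega\cdot(x-x(s))}\chi_\ell(\omega)\psi(s)\,ds\,d\alpha
\]
is a smooth solution of $(\Delta+\lambda^2)V=0$ on all of $\R^2$. The next lemma prescribes its boundary data where it enters $\Omega$ and computes them where it leaves. Let $M(\theta)=1$ in the Dirichlet case and $M(\theta)=-i\lambda\cos\theta$ in the Robin case.

\begin{lemm}\label{reflection}
Let $\phi$ be a real function and $a$ a symbol on $\Gamma_\ell$, $\ell\le q$, both depending smoothly on parameters. Suppose that on $\supp a$ we have $\phi'(s)=\omega(s)\cdot x'(s)$ with $\omega(s)\in U_\ell'$. Then there is a symbol $b$ such that $V=\WW_\ell(e^{i\lambda\phi}b)$ satisfies, modulo $O(\lambda^{-\infty})$ on all of $\d\Omega$,
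\begin{align*}
BV(s')&=e^{i\lambda\phi(s')}a(s')-\int e^{i\lambda(\phi(s)+r(s,s'))}\,\wt a(s,s')\,ds,\\
B'V(s')&=e^{i\lambda\phi(s')}c(s')+\int e^{i\lambda(\phi(s)+r(s,s'))}\,\wt c(s,s')\,ds.
\end{align*}
The symbols $b,c$ are supported in $\supp a$. The symbols $\wt a,\wt c$ are supported where $s\in\supp a$ and the chord from $x(s)$ to $x(s')$ has direction in $\supp\chi_\ell$. When this direction lies in $U'_\ell$,
\begin{equation}\label{leading}
\begin{gathered}
\wt a\approx\varsigma\,e^{-\frac{i\pi}4}\sqrt{\frac{\lambda}{2\pi r}}\,\cos\theta\,\frac{M(\theta')}{M(\theta)}\,a,\\
c\approx i(\lambda\cos\theta)^{-\varsigma}a,\qquad\wt c\approx i(\lambda\cos\theta')^{-\varsigma}\,\wt a,
\end{gathered}
\end{equation}
where $\theta$ is the angle of $\omega(s)$ with the normal at $x(s)$, and $\theta'$ that of the chord at $x(s')$. If $a$ is local and $\phi$ is a sum of terms $r$ and $\pm\sigma s$, then all these symbols are local.
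\end{lemm}

\begin{proof}
The operators $B$ and $B'$ multiply $e^{i\lambda\omega\cdot x}$ by local symbols. Where $\omega\cdot\nu=-\cos\theta$, their leading terms are $M(\theta)$ and $i(\lambda\cos\theta)^{-\varsigma}M(\theta)$. Where $\omega\cdot\nu=+\cos\theta$, these two expressions acquire the factors $-\varsigma$ and $\varsigma$ respectively. So for any symbol $b$ supported in $\supp a$, both $BV(s')$ and $B'V(s')$ are integrals in $(s,\alpha)$ with phase
\[
\phi(s)+\omega\cdot(x(s')-x(s)).
\]
This is stationary in $\alpha$ exactly when $x(s')$ lies on the line $x(s)+\R\omega$. Then either $s'=s$, or $x(s')\in\Gamma_{\ell+1}$ is the other end of the chord.

For $s'\in\Gamma_\ell$ only the first case occurs, and stationarity in $s$ forces $\omega=\omega(s')$. At this point the $\alpha\alpha$ entry of the Hessian is $0$ and the mixed entry is $\pm\cos\theta$. The determinant is thus $-\cos^2\theta$ and the signature is $0$. By \eqref{sp},
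\[
BV\sim e^{i\lambda\phi}\,\frac{M(\theta)}{\cos\theta}\,\big(b+\lambda^{-1}D_1b+\lambda^{-2}D_2b+\cdots\big)
\]
with differential operators $D_n$. We make this equal to $e^{i\lambda\phi}a$ by solving
\[
b_m=\Big(\frac{\cos\theta}{M(\theta)}\,a\Big)_m-\sum_{n=1}^mD_nb_{m-n}
\]
recursively and summing by Borel's lemma. The same expansion for $B'V$ gives $c$.

For $s'$ away from $\supp a$, we apply \eqref{sp} in $\alpha$ alone. The only possible critical point is the direction of the chord, with critical value $\phi(s)+r$ and second derivative $-r$. Together with the factor $\lambda/2\pi$, this produces $e^{-i\pi/4}\sqrt{\lambda/2\pi r}$. Since $b\approx a\cos\theta/M(\theta)$, we obtain $\wt a$, $\wt c$ and \eqref{leading}.

Finally, the cutoffs equal $1$ near the base point, and by \eqref{count} each $D_n$ takes boundary order $2m+2$ to boundary order $2(m+n)+2$. So $b$ is local by induction, and then so are $c$, $\wt a$ and $\wt c$.
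\end{proof}

\subsection{Principal symbol calculation}
Put
\[
\Pi_\gamma=\varsigma^qe^{-\frac{i\pi q}4}\prod_{\ell=1}^q\frac{\cos\theta_\ell}{\sqrt{r_\ell}}.
\]

\begin{prop}\label{trace}
For each orbit $\gamma$ of length $L$ there is a local symbol $A_\gamma\sim\sum_mA_{\gamma,m}(S)\lambda^{-m}$, supported in a small neighborhood of $S_\gamma$, such that $A_{\gamma,0}(S_\gamma)=\frac{L}{2q}\Pi_\gamma$ and
\begin{equation}\label{osc}
\int_0^\infty\wh\rho(t)w(t)e^{ikt}dt=\sum_\gamma I_\gamma(k)+O(k^{-\infty}),\qquad I_\gamma(\lambda)=\Big(\frac\lambda{2\pi}\Big)^{q/2}\int e^{i\lambda\LL(S)}A_\gamma(S,\lambda)\,dS.
\end{equation}
Here $q$ is the number of reflections of $\gamma$.
\end{prop}

\begin{proof}
\emph{Step 1: following the wave once around the orbit.} Take $\chi$ in \eqref{F} supported where $s,y\in\Gamma_0$ and $\sigma$ is the tangential component at $x(s)$ of a direction in $U'_0$. Set
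\[
\Phi_0=\sigma(s_0-y),\qquad\Phi_{\ell+1}=\Phi_\ell+r(s_\ell,s_{\ell+1}),\qquad a^{(0)}=\frac{\lambda}{2\pi}\chi(s_0,y,\sigma).
\]
For $\ell=0,\dots,q$ in turn, apply Lemma \ref{reflection} to $\Phi_\ell$ and $a^{(\ell)}$ as functions of $s_\ell$, with the earlier variables as parameters, and call the resulting symbol $\wt a$ by the name $a^{(\ell+1)}$. The hypothesis of the lemma is reproduced at each step, by \eqref{gen} and \eqref{nested}. Let $V_\ell$ and $G_\ell$ be the integrals over $\sigma,s_0,\dots,s_{\ell-1}$ of the resulting wave and of $e^{i\lambda\Phi_\ell}a^{(\ell)}$. Then $G_0=F_\gamma$ and $BV_\ell=G_\ell-G_{\ell+1}+O(\lambda^{-\infty})$. The sum telescopes, so $v=(V_0+\dots+V_q)^\vee$ is an exact solution of the wave equation with
\[
Bv\equiv f_\gamma-G_{q+1}^\vee.
\]

If the arcs are short, $\Phi_\ell$ stays within $\delta$ of $r_0+\dots+r_{\ell-1}$. Hence $G_{q+1}^\vee$ is smooth for $t<L+\delta$. Moreover $v$ is smooth on $\overline\Omega$ for $t\ll0$, because all phases are bounded. Multiply $v$ by a cutoff in $t$ which switches on in that range. For $t<L+\delta$, the product satisfies the equations of the forward solution with data $f_\gamma$, up to errors which are smooth in all variables and vanish for $t\ll0$. The mixed problem with these errors as data has a smooth solution. So \eqref{response} gives
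\[
E_\gamma\equiv B'v\qquad\text{for }|t-L|<\delta.
\]

\emph{Step 2: taking the trace.} For $|t-L|<\delta$, only the terms of $B'v$ with phase $\Phi_q$ can be singular. There are two, the term $\wt c$ from $V_{q-1}$ and the term $c$ from $V_q$. By \eqref{leading}, at the base point their amplitudes add up to $2i(\lambda\cos\theta_0)^{-\varsigma}a^{(q)}$ to leading order. The operator $Q$ preserves locality and multiplies this leading term by $p_0(\lambda\cos\theta_0)^{1+\varsigma}$; in the Robin case we use $1-(\d_{s_q}\Phi_q)^2=\cos^2\theta_0$. The ratios $M(\theta_{\ell+1})/M(\theta_\ell)$ in \eqref{leading} cancel around the closed orbit. Therefore
\[
QE_\gamma(t,s_q,y)\equiv\Big(\int e^{i\lambda\Phi_q}\,a^*\,d\sigma\,ds_0\cdots ds_{q-1}\Big)^\vee,
\]
where $a^*$ is local and, at the base point,
\[
a^*\approx2i\lambda\,p_0\cos\theta_0\,a^{(q)}\approx2i\lambda\,p_0\cos\theta_0\Big(\frac\lambda{2\pi}\Big)^{\frac q2+1}\Pi_\gamma.
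\]
Set $y=s_q$, integrate over $s_q$, and apply \eqref{sp} in $(s_0,\sigma)$. The only critical point is $s_0=s_q$, $\sigma=-\d_{s_0}r(s_0,s_1)$. Its Hessian has determinant $-1$ and signature $0$, and its critical value is $\LL(s_1,\dots,s_q)$. We obtain
\[
\int_{\d\Omega}(QE_\gamma)(t,s,s)\,ds\equiv(2i\lambda I_\gamma)^\vee=-2\,\d_tI_\gamma^\vee,
\]
with $I_\gamma$ as in \eqref{osc} for a local symbol satisfying $A_{\gamma,0}(S_\gamma)=p_0\cos\theta_0\,\Pi_\gamma$.

\emph{Step 3: summing over orbits.} Relabeling permutes the orbits of length $L$ and preserves $\LL$, $dS$ and $\Pi_\gamma$. Thus $\sum I_\gamma$ is unchanged if we replace each $A_\gamma$ by the average of the symbols of its $2q$ relabelings, written in the same variables. By \eqref{length}, this replaces $p_0\cos\theta_0$ by $L/2q$.

Since $\gamma$ is nondegenerate, we may assume that $S_\gamma$ is the only critical point on $\supp A_\gamma$. Then $e^{-i\lambda L}I_\gamma$ has an expansion in powers of $1/\lambda$, so $I_\gamma^\vee$ is singular only at $t=L$. Lemma \ref{local} now gives $w\equiv2\Re\sum I_\gamma^\vee$ near $\supp\wh\rho$. As $\wh\rho=1$ near $L$, Fourier inversion shows that the integral of $\wh\rho(t)e^{ikt}$ against $I_\gamma^\vee$ is $I_\gamma(k)+O(k^{-\infty})$. The conjugate term has frequencies of the opposite sign and contributes $O(k^{-\infty})$.
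\end{proof}

The construction of $A_\gamma$ takes place near $\gamma$. Its Taylor coefficients at $S_\gamma$ involve no cutoffs, and the only quantities inverted in forming them are $\sqrt{r_\ell}$ and $\cos\theta_\ell$. They are therefore defined for every periodic orbit and stay smooth when it degenerates. Applying \eqref{sp} to \eqref{osc} proves \eqref{rrt}, with the following coefficients.

\begin{def1}\label{Bdef}
The Balian-Bloch invariants of a nondegenerate orbit $\gamma$ are
\begin{equation}\label{Bj}
B_{\gamma,j}=\sum_{m+n=j}P_nA_{\gamma,m},
\end{equation}
where $P_n$ is given by \eqref{Pj} for the phase $\LL$ at $S_\gamma$.
\end{def1}

\begin{rema}\label{unique}
When several orbits share a length, \eqref{rrt} has to be split among them by microlocal cutoffs, both here and in \cite{KKV}. The result depends neither on the method nor on our choice of origin. Indeed, for a $C^\infty$ dense set of strictly convex domains, all periodic orbits are nondegenerate and orbits of equal length are relabelings of one another \cite{PS}. In such a domain, lengths accumulate only at multiples of the perimeter. A nondegenerate orbit $\gamma$ persists under perturbation, and the condition that $L_\gamma$ not be such a multiple is open and dense. So for a dense set of pairs $(\Omega,\gamma)$, only relabelings of $\gamma$ occur in \eqref{rrt}. It follows that \eqref{Bj} are the only coefficients which satisfy \eqref{rrt}, are invariant under relabeling, and depend continuously on the boundary.
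\end{rema}

\section{Perturbation Theory}\label{PT}

We now turn to the family $\Omega_\eps$ of Theorem \ref{main}, measuring each arclength coordinate from the corresponding reflection point.

\begin{lemm}\label{hessian}
There is $h\in\ker H_0$ such that $hh^T$ is, up to sign, $\adj H_0$. The matrix $Y_\eps=\eps H_\eps^{-1}$ extends smoothly to $\eps=0$, and $Y_0=\pm c_\gamma^{-1}hh^T$ with the sign of Theorem \ref{main}.
\end{lemm}

\begin{proof}
Let $e$ be a unit vector spanning $\ker H_0$, and let $\Lambda$ be the product of the nonzero eigenvalues of $H_0$. Diagonalizing $H_0$ gives $\adj H_0=\Lambda ee^T$, so we take $h=|\Lambda|^{1/2}e$. Write $\det H_\eps=\eps\,d(\eps)$, where $d$ is smooth and nowhere zero and $|d(0)|=c_\gamma$. Then $Y_\eps=\adj H_\eps/d(\eps)$ is smooth, and $Y_0=\Lambda ee^T/d(0)$. The small eigenvalue of $H_\eps$ is asymptotic to $\eps\,d(0)/\Lambda$, so it has the sign of $\Lambda/d(0)$.
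\end{proof}

\section{Stationary Phase and Cubic Graphs}\label{SP}

\subsection{Contributing Graphs}
A single term of \eqref{Pj} will matter. It can be evaluated without diagrams, and the following count identifies its coefficient with the graph sum.

\begin{lemm}\label{graphs}
Summing over isomorphism classes of $3$-regular graphs on $2j$ vertices, we have
\[
\sum_{\mathcal G}\frac1{|\Aut\mathcal G|}=\frac{(6j)!}{2^{3j}(3j)!}\cdot\frac1{(2j)!\,6^{2j}}=w_j.
\]
\end{lemm}

\begin{proof}
Attach three half-edges to each of $2j$ vertices. There are $(6j)!/(2^{3j}(3j)!)$ ways to pair the half-edges. Permuting the vertices, and the half-edges at each vertex, defines an action on these pairings by a group of order $(2j)!\,6^{2j}$. Its orbits are the isomorphism classes and its stabilizers are the automorphism groups. Apply the orbit-stabilizer formula.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
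\begin{proof}
Let $J_\eps$ denote the derivatives of $x$ and $K$ of order at most $2j+2$ at the reflection points in $\Omega_\eps$. Those of $x$ are determined by $\gamma$ and $\ka,\dots,\ka^{(2j)}$. By \eqref{Bj}, \eqref{Pj}, \eqref{count} and the locality of $A_\gamma$,
\[
B_{\gamma,j}=\sum_{n=0}^{3j}Z_n(H_\eps^{-1},J_\eps)=\sum_{n=0}^{3j}\eps^{-n}Z_n(Y_\eps,J_\eps),
\]
where $Z_n$ is a homogeneous polynomial of degree $n$ in its first argument, with coefficients smooth in the second. Degree $3j$ occurs only in the term $\mu=2j$ of $P_jA_{\gamma,0}$.

We evaluate that term at $Y_0$. By Lemma \ref{hessian}, $\langle Y_0\d,\d\rangle=\pm c_\gamma^{-1}\d_h^2$, so only the line $S_\gamma+zh$ is involved. On this line $g=\frac16(\d_h^3\LL)z^3+O(z^4)$. Hence
\begin{align*}
Z_{3j}(Y_0,J_\eps)&=\frac{1}{(2j)!\,(3j)!}\Big(\frac{\pm i}{2c_\gamma}\Big)^{3j}\frac{d^{6j}}{dz^{6j}}\Big|_{z=0}\big((ig)^{2j}A_{\gamma,0}\big)(S_\gamma+zh)\\
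&=(\pm i)^j\,c_\gamma^{-3j}\,\frac{(6j)!}{2^{3j}(3j)!\,(2j)!}\Big(\frac{\d_h^3\LL}{6}\Big)^{2j}A_{\gamma,0}(S_\gamma).
\end{align*}
By Proposition \ref{trace} and Lemma \ref{graphs}, $\eps^{-3j}Z_{3j}(Y_0,J_\eps)$ is the main term of \eqref{formula}. The remainder is therefore given by
\[
\eps^{3j-1}\mathcal R_j=\frac{Z_{3j}(Y_\eps,J_\eps)-Z_{3j}(Y_0,J_\eps)}{\eps}+\sum_{n<3j}\eps^{3j-1-n}Z_n(Y_\eps,J_\eps).
\]
Since $(Y_\eps-Y_0)/\eps$ is smooth, the right side is smooth down to $\eps=0$, jointly with any further parameters. It involves $\d\Omega_\eps$ only through $J_\eps$. For $j=0$ it vanishes, because $Z_0$ does not depend on its first argument.
\end{proof}

\section{Future directions}
Two extensions seem natural, although we have not carried them out.
\begin{itemize}
\item Rellich's identity and the waves $\WW_\ell$ exist in every dimension, so the same method should apply to strictly convex bodies in $\R^n$.
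\item When $\d_h^3\LL$ vanishes, so does the main term of \eqref{formula} for $j\ge1$. Formula \eqref{Bj} still holds and could be used to find the next term.
\end{itemize}

\end{document}
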